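\documentclass[aps,pre,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Si}{\dot{S}_{\mathbf{i}}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Entropy production under coarse-graining at finite time scale separation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The entropy production evaluated from the fluxes between lumped states is a lower bound on the true one. If the lumping conceals no driven cycle, it becomes exact when the lumped states thermalize infinitely fast. We determine how much can be missing when they thermalize at a finite rate. We derive an upper bound which contains only the coarse-grained fluxes and the ratio $\varepsilon$ of escape rate to internal spectral gap, and we show that every value between the two bounds occurs, on every network. The bound is finite if and only if all ratios of forward to backward fluxes are below $1+1/\varepsilon$. When several microscopic transitions are merged into one, a restriction on the forces is needed. It is removed by using the decay rate of the relative entropy in place of the gap. This second version extends to driven systems and to lumped states maintained out of equilibrium. The results are applied to two coupled quantum dots.
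\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Stochastic thermodynamics assigns heat, work and entropy production to open systems described by Markov jump processes \cite{Schnakenberg,Seifert12}. Its formulas involve all the states between which the reservoirs induce transitions. Experiments on molecular motors, enzymes or quantum dots seldom resolve all of them. They record jumps between ``macrostates'', each made of an unknown number of ``microstates''. What such a record says about dissipation has become one of the main questions of the field \cite{Seifert25}.

Esposito \cite{Esposito12} showed that entropy production is the sum of three non-negative terms. The first depends only on the fluxes between macrostates and is therefore a measurable lower bound (see also Ref.~\cite{GomezMarin08}). He also gave conditions under which the other two vanish when the macrostates thermalize infinitely fast. This limit has since been analyzed in detail \cite{Bo14,Wang16}, and it is known that the dissipation which stays hidden in it is carried by concealed driven cycles \cite{Puglisi10,Bo14}. The lower bound was shown to be the minimum over all models with the observed fluxes \cite{Skinner21}, and was improved using the statistics of successive jumps \cite{Skinner21,Martinez19,vanderMeer22,Harunari22}. These improved estimators are exact when an individual microscopic transition is resolved on each fundamental cycle. When transitions are blurred together they are in general only lower bounds \cite{Ertel24}.

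Much less is known about how large the missing part can be at a finite time scale separation. The closest work is by Hartich and Godec \cite{Hartich23}. In a six-state ring they found that the separation needed to recover the entropy production can grow exponentially with the driving force. A clear separation is therefore no guarantee of accuracy, and other ways of counting transitions have been proposed \cite{Hartich23,Schwarz26,Rengifo26}. Existing upper bounds do not provide such a guarantee either. They require the activity and the largest rate ratio of the full network \cite{Nishiyama23}, the microscopic forces \cite{Dechant23}, or a search through hidden networks of a prescribed small size \cite{Ehrich21}. Rigorous error estimates at finite separation have been obtained from functional inequalities inside the macrostates \cite{Legoll10,Hilder24,Hilder26}. We borrow this idea, but those estimates concern occupation probabilities and not dissipation.

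In this paper we find the exact range of entropy productions compatible with given macroscopic fluxes and a given time scale separation, under the conditions stated in sections \ref{Isolated} and \ref{Upper}. Its lower end is the bound of Ref.~\cite{Esposito12}. Its upper end is the closed expression (\ref{Sigma}), which involves neither the number of microstates nor their energies and which, to our knowledge, is new. The equality of Ref.~\cite{Esposito12} is the limit in which this range shrinks to a point. The example of Ref.~\cite{Hartich23} turns out to be a worst case among all networks.

The plan is the following. Section \ref{Basics} recalls the decomposition of entropy production and derives a balance equation for its hidden part. Section \ref{Steady} establishes the upper bound at steady state and its optimality. Section \ref{General} treats arbitrary forces, external driving and nonequilibrium macrostates. Section \ref{Applic} deals with two coupled quantum dots, and section \ref{Conc} summarizes the results and their limits.

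\section{Stochastic thermodynamics of a partitioned system}\label{Basics}

\subsection{Entropy production}

We consider finitely many microstates $i$ whose probabilities $p_i>0$ obey an irreducible master equation. Reservoir $\nu$ induces jumps from $j$ to $i$ at the rate $W^{(\nu)}_{ij}$, which vanishes only if $W^{(\nu)}_{ji}$ does. Setting $k_b=1$, entropy production reads
\begin{equation}
\Si=\sum_\nu\sum_{i\neq j}W^{(\nu)}_{ij}p_j\ln\frac{W^{(\nu)}_{ij}p_j}{W^{(\nu)}_{ji}p_i}. \label{EP}
\end{equation}
The microstates are partitioned into at least two macrostates $k$, with probabilities $P_k=\sum_{i\in k}p_i$.

A {\it link} $\ell$ is a directed transition, due to one reservoir, between microstates of different macrostates. Its rate is $w_\ell$ and its reverse is $\bar\ell$. For any function $g$ of the microstates, $g_\ell$ denotes its value at the microstate from which $\ell$ departs. The flux along $\ell$ is thus $q_\ell=w_\ell p_\ell$.

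A {\it channel} $c$ is a set of links, with the same initial and the same final macrostate, which the observer cannot tell apart. The channels partition the links, and the reversed links of $c$ form a channel $\bar c$. Ref.~\cite{Esposito12} uses one channel per reservoir and ordered pair of macrostates. The observable fluxes, currents and apparent forces are
\begin{equation}
F_c=\sum_{\ell\in c}q_\ell,\quad J_c=F_c-F_{\bar c},\quad A_c=\ln\frac{F_c}{F_{\bar c}}.
\end{equation}
Sums over links and channels include both orientations. We write $c\in k$ when $c$ departs from $k$. At steady state $\sum_{c\in k}J_c=0$.

In this notation the decomposition of Ref.~\cite{Esposito12} is $\Si=\Si^{(1)}+\Si^{(2)}+\Si^{(3)}$. Here $\Si^{(2)}$ is the part of (\ref{EP}) with $i$ and $j$ in the same macrostate, and
\begin{align}
\Si^{(1)}&=\sum_cF_cA_c=\sum_cJ_c\ln F_c, \label{EP1}\\
\Si^{(3)}&=\sum_c\sum_{\ell\in c}q_\ell\ln\frac{q_\ell/F_c}{q_{\bar\ell}/F_{\bar c}}. \label{EP3}
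\end{align}
Each of the three terms is non-negative.

\subsection{Isolated macrostates}\label{Isolated}

Removing all links leaves the internal rates $L_{ij}=\sum_\nu W^{(\nu)}_{ij}$, with $i\neq j$ in the same macrostate. We assume that they are irreducible within each macrostate $k$. We denote their stationary distribution by $\pi_i$, with $\sum_{i\in k}\pi_i=1$, and the corresponding average by $\langle\cdot\rangle_k$. If $k$ were in this distribution, the flux through $c\in k$ and the share of it carried by $\ell\in c$ would be
\begin{equation}
G_c=P_k\sum_{\ell\in c}w_\ell\pi_\ell,\qquad f_\ell=\frac{P_kw_\ell\pi_\ell}{G_c}. \label{Gf}
\end{equation}
The two properties which make $\Si^{(2)}$ and $\Si^{(3)}$ vanish at infinite separation in Ref.~\cite{Esposito12} are
\begin{align}
W^{(\nu)}_{ij}\pi_j&=W^{(\nu)}_{ji}\pi_i\quad\text{within macrostates},\tag{A}\\
f_\ell&=f_{\bar\ell}\quad\text{for all links}.\tag{B}
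\end{align}
Condition (A) says that cycles inside a macrostate have zero affinity. Given (A), condition (B) says the same of cycles which leave through a channel and return through its reverse. Both follow from local detailed balance if all reservoirs have the same temperature, the internal transitions are due to a single reservoir, and the links of a channel exchange the same number of particles with the same reservoir. Condition (B) is automatic for a channel with one link.

Neither condition puts the macrostates at equilibrium, since the currents $J_c$ must flow through them. Without these conditions the fluxes cannot bound $\Si$ from above, because a concealed cycle can dissipate at any rate while leaving the fluxes unchanged. We assume (B) throughout, and (A) until section \ref{Noneq}.

We next introduce the time scales. Let $\kappa_i$ be the total rate of the links leaving $i$, and let $\hat\kappa_k=\max_{i\in k}\kappa_i$. The spectral gap $\lambda_k$ is the largest constant such that, for all functions $v$,
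\begin{equation}
\mathcal{E}_k(v)\equiv\frac12\sum_{i\neq j\in k}L_{ij}\pi_j(v_i-v_j)^2\geq\lambda_k\big\langle(v-\langle v\rangle_k)^2\big\rangle_k. \label{Gap}
\end{equation}
Under (A) it is the slowest relaxation rate of the isolated macrostate. The entropic relaxation rate $\gamma_k$, or modified logarithmic Sobolev constant, is the largest constant such that
\begin{equation}
I_k\equiv\sum_{i\neq j\in k}L_{ij}\pi_jr_j\ln\frac{r_j}{r_i}\geq\gamma_kD_k,\quad D_k\equiv\langle r\ln r\rangle_k, \label{LS}
\end{equation}
for all positive $r$ with $\langle r\rangle_k=1$. It is the guaranteed decay rate of the relative entropy $D_k$ in the isolated macrostate, and it satisfies $0<\gamma_k\leq2\lambda_k$ \cite{Diaconis96,Bobkov06}. For a macrostate with one microstate we set $\lambda_k=\gamma_k=\infty$.

The separation of time scales is described by any positive numbers $\varepsilon_k$ or $\eta_k$ such that
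\begin{equation}
\hat\kappa_k/\lambda_k\leq\varepsilon_k,\qquad\hat\kappa_k/\gamma_k\leq\eta_k. \label{Sep}
\end{equation}
They need not be small. For $c\in k$ we write $\varepsilon_c=\varepsilon_k$ and $\eta_c=\eta_k$.

A useful special case is $L_{ij}=\Lambda\pi_i$, which includes every macrostate with two microstates. Then $\mathcal{E}_k(v)$ is $\Lambda$ times the variance of $v$, and $I_k=\Lambda(D_k-\langle\ln r\rangle_k)$. Since $\langle\ln r\rangle_k\leq0$, this gives
\begin{equation}
\gamma_k\geq\lambda_k=\Lambda. \label{Reset}
\end{equation}

\subsection{Balance of the hidden entropy production}

From now on $r$ measures the actual departure of the system from $\pi$, and $D_k$ and $I_k$ are evaluated on it:
\begin{equation}
r_i=\frac{p_i}{P_k\pi_i},\qquad a_c=\sum_{\ell\in c}f_\ell r_\ell=\frac{F_c}{G_c}. \label{ra}
\end{equation}
Note that $q_\ell=G_cf_\ell r_\ell$. Multiplying the master equation by an arbitrary function $g_i$ and summing over $i$, we obtain
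\begin{multline}
\sum_kP_k\sum_{i\neq j\in k}L_{ij}\pi_jr_j(g_j-g_i)\\
=-\sum_\ell(q_\ell-q_{\bar\ell})g_\ell-\sum_ig_i\dot p_i. \label{Weak}
\end{multline}
We define
\begin{equation}
X=\sum_kP_kI_k+\Si^{(3)}\geq\sum_k\gamma_kP_kD_k. \label{X}
\end{equation}
Under (A) one has $\sum_kP_kI_k=\Si^{(2)}$, so that $X=\Si-\Si^{(1)}$ is the hidden entropy production. Because of (B), the weights $f_\ell$ cancel inside the logarithm of (\ref{EP3}), and
\begin{equation}
\Si^{(3)}=\sum_\ell(q_\ell-q_{\bar\ell})\ln r_\ell-\sum_cJ_c\ln a_c.
\end{equation}
Adding (\ref{Weak}) with $g=\ln r$ eliminates the sum over links:
\begin{equation}
X=-\sum_cJ_c\ln a_c-\sum_i\dot p_i\ln r_i. \label{Balance}
\end{equation}
At steady state, and under (A), this is equivalent to
\begin{equation}
\Si=\sum_cJ_c\ln G_c, \label{EPG}
\end{equation}
a form of Schnakenberg's formula \cite{Schnakenberg}. The true force on a channel is thus $\mathcal{A}_c=\ln(G_c/G_{\bar c})$, while the observer sees $A_c$.

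\section{Steady states}\label{Steady}

\subsection{Upper bound}\label{Upper}

We are going to compare $\Si$ with
\begin{equation}
\Sigma(\varepsilon)=\sum_cJ_c\ln\big(F_c+\varepsilon_cJ_c\big), \label{Sigma}
\end{equation}
which is defined to be $+\infty$ unless $F_c+\varepsilon_cJ_c>0$ for all $c$. Its excess over the lower bound is
\begin{equation}
\Delta(\varepsilon)\equiv\Sigma(\varepsilon)-\Si^{(1)}=\sum_cJ_c\ln(1+z_c), \label{Delta}
\end{equation}
where $z_c=\varepsilon_cJ_c/F_c$. Every term of (\ref{Delta}) is non-negative and nondecreasing in $\varepsilon_c$. We may assume that all $z_c>-1$.

We first derive a constraint on the unknown $a_c$. The variance and covariance of $r$ over the links of a channel are
\begin{align}
v_c^2&=\sum_{\ell\in c}f_\ell(r_\ell-a_c)^2,\\
C_c&=\sum_{\ell\in c}f_\ell(r_\ell-a_c)(r_{\bar\ell}-a_{\bar c})\leq v_cv_{\bar c},
\end{align}
where we used (B) and the Cauchy--Schwarz inequality. We take $g=r-1$ in (\ref{Weak}). On the left hand side we write $2r_j(r_j-r_i)=(r_j-r_i)^2+r_j^2-r_i^2$. The terms $r_j^2-r_i^2$ sum to zero because $\pi$ is stationary. On the right hand side we insert $q_\ell-q_{\bar\ell}=f_\ell(G_cr_\ell-G_{\bar c}r_{\bar\ell})$. At steady state the result is
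\begin{equation}
\sum_kP_k\mathcal{E}_k(r)=-\sum_c\big[J_c(a_c-1)+G_cv_c^2-G_{\bar c}C_c\big]. \label{Quad}
\end{equation}
On the other hand, (\ref{Gap}), (\ref{Sep}) and $\langle r\rangle_k=1$ imply
\begin{align}
\varepsilon_kP_k\mathcal{E}_k(r)&\geq P_k\big\langle\kappa(r-1)^2\big\rangle_k\nonumber\\
&=\sum_{c\in k}G_c\big[(a_c-1)^2+v_c^2\big]. \label{Trace}
\end{align}
Combining (\ref{Quad}) and (\ref{Trace}), and using $G_c=F_c/a_c$, we find
\begin{equation}
\sum_c\frac{F_c}{\varepsilon_c}\Big[z_c(a_c-1)+\frac{(a_c-1)^2}{a_c}\Big]\leq-R, \label{Constraint}
\end{equation}
with
\begin{equation}
R=\sum_c\big[(1+\varepsilon_c^{-1})G_cv_c^2-G_{\bar c}v_cv_{\bar c}\big].
\end{equation}
By the inequality between arithmetic and geometric means, a pair $c,\bar c$ contributes to $R$ at least
\begin{equation*}
2\sqrt{G_cG_{\bar c}}\,v_cv_{\bar c}\Big[\sqrt{(1+\varepsilon_c^{-1})(1+\varepsilon_{\bar c}^{-1})}-\cosh\frac{\mathcal{A}_c}{2}\Big].
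\end{equation*}
We call a channel {\it simple} if its links share their initial microstate or share their final microstate. In that case $v_cv_{\bar c}=0$. Therefore $R\geq0$ provided that every channel which is not simple satisfies
\begin{equation}
\cosh\frac{\mathcal{A}_c}{2}\leq\sqrt{(1+\varepsilon_c^{-1})(1+\varepsilon_{\bar c}^{-1})}. \tag{C}
\end{equation}
For a common value $\varepsilon$ it suffices that $|\mathcal{A}_c|\leq2\ln(1+2/\varepsilon)$. The forces on simple channels are not restricted.

We now turn the constraint (\ref{Constraint}) into a bound on the logarithmic expression (\ref{Balance}). The function $z\ln(1+z)$ has second derivative $(2+z)/(1+z)^2$, so it is convex for $z>-1$. It lies above its tangent at the point $1/a-1$. For all $a>0$ and $z>-1$ this means that
\begin{equation}
-z\ln a\leq z\ln(1+z)+z(a-1)+\frac{(a-1)^2}{a}. \label{Tangent}
\end{equation}
The last two terms are exactly those of (\ref{Constraint}). We apply (\ref{Tangent}) to each channel, multiply by $F_c/\varepsilon_c$ and sum. Using (\ref{Balance}) and (\ref{Constraint}), we get
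\begin{equation}
X\leq\Delta(\varepsilon)-R\leq\Delta(\varepsilon). \label{XDelta}
\end{equation}
This is our central result. {\it In every steady state satisfying (A), (B), (C) and $\hat\kappa_k/\lambda_k\leq\varepsilon_k$,}
\begin{equation}
\sum_cJ_c\ln F_c\;\leq\;\Si\;\leq\;\sum_cJ_c\ln\big(F_c+\varepsilon_cJ_c\big). \label{Main}
\end{equation}
Appendix \ref{AppMemory} shows that $\hat\kappa_k/\lambda_k$ can be replaced by a constant which is never larger and which measures how well the exit from a macrostate remembers the entry. Appendix \ref{AppLadder} shows that (C) cannot be omitted.

\subsection{Optimality}\label{Optimal}

Consider any connected network of macrostates and channels, any probabilities $P_k>0$, any fluxes $F_c>0$ with $\sum_{c\in k}J_c=0$, and any $\varepsilon_k>0$. We construct microscopic models which reproduce these data.

Let $K_k=\sum_{c\in k}F_c$, and choose $0<s\leq1$ such that $F_c+s\varepsilon_cJ_c>0$ for all $c$. We give macrostate $k$ one microstate $i_c$ for each $c\in k$. Channel $c$ is a single link from $i_c$ to $i_{\bar c}$, with rate $K_k/P_k$. The internal rates are $L_{ij}=\Lambda_k\pi_i$, where
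\begin{equation}
\pi_{i_c}=\frac{F_c+s\varepsilon_kJ_c}{K_k},\qquad\Lambda_k=\frac{K_k}{s\varepsilon_kP_k}. \label{Extremal}
\end{equation}
This $\pi$ is positive and normalized. Conditions (A), (B) and (C) hold, and (\ref{Reset}) gives $\hat\kappa_k/\gamma_k\leq\hat\kappa_k/\lambda_k\leq s\varepsilon_k$. The rates obey local detailed balance at temperature $T$ if we take energies $-T\ln\pi_i$, a different particle number for each macrostate, and a suitable chemical potential for each pair $c,\bar c$.

For $p_{i_c}=P_kF_c/K_k$, the flux through channel $c$ is $F_c$. Microstate $i_c$ then loses the net current $J_c$ through its link, and it gains
\begin{equation}
\Lambda_k\big(P_k\pi_{i_c}-p_{i_c}\big)=J_c
\end{equation}
from internal transitions. This distribution is therefore the steady state, and it has the prescribed $P_k$ and $F_c$. Since $G_c=K_k\pi_{i_c}$, Eq.~(\ref{EPG}) gives
\begin{equation}
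\Si=\Sigma(s\varepsilon).
\end{equation}

This expression is continuous in $s$. For $s\to0$ it tends to $\Si^{(1)}$, a value attained by macrostates without internal structure. If $\Sigma(\varepsilon)$ is finite, it is attained at $s=1$. Otherwise some $F_c+s\varepsilon_cJ_c$ first vanishes at a value $s^*\leq1$. All such channels have $J_c<0$, so $\Si\to+\infty$ when $s$ increases to $s^*$.

We conclude that {\it the models which satisfy the hypotheses of (\ref{Main}) and reproduce the data have exactly the entropy productions in the interval $[\Si^{(1)},\Sigma(\varepsilon)]$, its right end being excluded when it is infinite.} No better bound can be written in terms of the $P_k$, $F_c$ and $\varepsilon_k$. Note that the escape rate of the models (\ref{Extremal}) is uniform within each macrostate. Their dwell times are exactly exponential and give no sign of the hidden dissipation.

\subsection{Threshold force}

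When all $\varepsilon_k$ equal $\varepsilon$, we may pair each channel with its reverse and write (\ref{Main}) as
\begin{equation}
\frac12\sum_cJ_cA_c\leq\Si\leq\frac12\sum_cJ_c\,\Theta_\varepsilon(A_c), \label{MainForce}
\end{equation}
where
\begin{equation}
\Theta_\varepsilon(A)=2\artanh\Big[(1+2\varepsilon)\tanh\frac A2\Big]. \label{Theta}
\end{equation}
The entropy production is thus bounded by the data if and only if the largest apparent force, $A_*=\max_cA_c$, satisfies
\begin{equation}
A_*<\ln(1+1/\varepsilon). \label{Threshold}
\end{equation}
With $t=\tanh(A/2)$, the derivative of (\ref{Theta}) is $(1+2\varepsilon)(1-t^2)/[1-(1+2\varepsilon)^2t^2]$, which increases with $A>0$. Hence $\Theta_\varepsilon(A)/A$ increases too, and below the threshold
\begin{equation}
\Si^{(1)}\leq\Si\leq\frac{\Theta_\varepsilon(A_*)}{A_*}\,\Si^{(1)}. \label{Relative}
\end{equation}
Close to equilibrium the prefactor tends to $1+2\varepsilon$. At fixed $A_*$ it equals $1+2\varepsilon\sinh(A_*)/A_*+O(\varepsilon^2)$. The condition $\varepsilon e^{A_*}\ll1$ is therefore sufficient for accuracy on every network. For example, $\varepsilon=0.01$ and $A_*=3$ ensure that the hidden part is less than $8\%$ of $\Si^{(1)}$. For the same $\varepsilon$ and $A_*\geq\ln101\simeq4.6$, it can be arbitrarily large.

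\section{General entropy balance}\label{General}

\subsection{Arbitrary forces}\label{Entropic}

We now remove condition (C) by using $\gamma_k$ in place of $\lambda_k$. The function $h(x)=x\ln x-x+1$ is convex and non-negative, and $D_k=\langle h(r)\rangle_k$. By Jensen's inequality,
\begin{equation}
\hat\kappa_kP_kD_k\geq\sum_{c\in k}G_c\sum_{\ell\in c}f_\ell h(r_\ell)\geq\sum_{c\in k}G_ch(a_c).
\end{equation}
Together with (\ref{Sep}) and (\ref{X}), this gives
\begin{equation}
\sum_c\frac{F_c}{\eta_c}\frac{h(a_c)}{a_c}\leq X. \label{Constraint2}
\end{equation}
The role of (\ref{Tangent}) is now played by
\begin{equation}
-z\ln a\leq\frac{h(a)}{a}+h(1+z), \label{Young}
\end{equation}
which holds because the right hand side minus the left hand side equals $h\big(a(1+z)\big)/a$.

Let $\theta>1$, and set $z_c=\theta\eta_cJ_c/F_c$ in this subsection. Suppose that all $z_c>-1$. We multiply (\ref{Young}) by $F_c/(\theta\eta_c)$, sum over channels and use (\ref{Constraint2}):
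\begin{equation}
-\sum_cJ_c\ln a_c\leq\frac X\theta+H_\theta,\quad H_\theta\equiv\sum_c\frac{F_c\,h(1+z_c)}{\theta\eta_c}. \label{Core}
\end{equation}
Stationarity was not used. At steady state the left hand side is $X$, so that
\begin{equation}
X\leq\frac{\theta}{\theta-1}H_\theta. \label{Xtheta}
\end{equation}

This bound takes a familiar form for $\theta=2$ and a common value $\eta$. In that case $2H_2-\Delta(2\eta)=\sum_cJ_c\chi(z_c)$, where, for $|z|<1$,
\begin{equation*}
\chi(z)=\frac{2h(1+z)}{z}-\ln(1+z)=\sum_{n\geq2}\frac{n-1}{n(n+1)}(-z)^n.
\end{equation*}
If $J_c>0$, then $F_c>F_{\bar c}$ and $0<z_c\leq-z_{\bar c}<1$. The coefficients of $(-z)^n$ are positive, so $\chi(z_c)\leq\chi(-z_c)\leq\chi(z_{\bar c})$. Each pair thus contributes $J_c[\chi(z_c)-\chi(z_{\bar c})]\leq0$, and
\begin{equation}
2H_2\leq\Delta(2\eta). \label{HDelta}
\end{equation}
We have shown that {\it in every steady state satisfying (A), (B) and $\hat\kappa_k/\gamma_k\leq\eta$, whatever the channels and the forces,}
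\begin{equation}
\Si^{(1)}\leq\Si\leq\Sigma(2\eta). \label{Main2}
\end{equation}

The models (\ref{Extremal}) with $\varepsilon=\eta$ belong to this class. The supremum of $\Si$ at given data therefore lies between $\Sigma(\eta)$ and $\Sigma(2\eta)$. The threshold is again known exactly, also for unequal $\eta_k$: {\it the supremum is finite if and only if $F_c+\eta_cJ_c>0$ for all $c$.} Indeed, if these inequalities hold, (\ref{Xtheta}) applies with some $\theta>1$ which depends only on the data. If one of them fails, the models (\ref{Extremal}) have unbounded entropy production.

\subsection{Driven systems}

We now let the rates depend smoothly on time and start from any positive distribution. We assume that (A), (B) and $\hat\kappa_k/\gamma_k\leq\eta$ hold at each time, all quantities being evaluated with the instantaneous rates and probabilities. The relative entropy stored inside the macrostates, $\mathcal{D}=\sum_kP_kD_k=\sum_ip_i\ln r_i\geq0$, evolves as
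\begin{equation}
\dot{\mathcal{D}}=\sum_i\dot p_i\ln r_i+\sum_ip_i\xi_i,\qquad\xi_i=-\frac{\dot\pi_i}{\pi_i}, \label{Ddot}
\end{equation}
and $\langle\xi\rangle_k=0$.

For any function $g$, let $\delta_k[g]$ be the difference between its largest and its smallest value on $k$. Pinsker's inequality, $\langle|r-1|\rangle_k\leq\sqrt{2D_k}$, implies $|\langle(r-1)g\rangle_k|\leq\delta_k[g]\sqrt{D_k/2}$. The Cauchy--Schwarz inequality and (\ref{X}) then give
\begin{equation}
\Big|\sum_ip_ig_i-\sum_kP_k\langle g\rangle_k\Big|\leq\sqrt{Y[g]\,X}, \label{Pinsker}
\end{equation}
where
\begin{equation}
Y[g]=\sum_k\frac{P_k\,\delta_k[g]^2}{2\gamma_k}.
\end{equation}
We insert (\ref{Ddot}) into (\ref{Balance}), and use (\ref{Core}) with $\theta=2$, (\ref{HDelta}) and (\ref{Pinsker}). This yields
\begin{equation}
X\leq\Delta(2\eta)+2\sqrt{Y[\xi]\,X}-2\dot{\mathcal{D}}.
\end{equation}
Let $\bar X$, $\bar\Delta$ and $\bar Y$ be the integrals of $X$, $\Delta(2\eta)$ and $Y[\xi]$ from $0$ to $\tau$. The Cauchy--Schwarz inequality in time gives $\bar X\leq\bar\Delta+2\mathcal{D}(0)+2\sqrt{\bar Y\bar X}$. Solving for $\sqrt{\bar X}$, we find
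\begin{equation}
\int_0^\tau\!dt\,\big(\Si-\Si^{(1)}\big)\leq\Big(\sqrt{\bar Y}+\sqrt{\bar Y+\bar\Delta+2\mathcal{D}(0)}\Big)^2. \label{Driven}
\end{equation}
The bound is informative as long as the apparent forces stay below $\ln[1+1/(2\eta)]$.

Equation (\ref{Driven}) gives a quantitative form to the assumptions of Ref.~\cite{Esposito12}. The term $\bar\Delta$ accounts for the finite separation of time scales, $\bar Y$ for the finite speed at which the macrostates are deformed, and $\mathcal{D}(0)$ for their initial lack of equilibrium. If they start thermalized and the driving leaves $\pi$ unchanged, the last two vanish. The time integral of (\ref{Main2}) then holds for arbitrarily fast driving.

\subsection{Macrostates out of equilibrium}\label{Noneq}

We finally drop (A), so that several reservoirs may compete inside a macrostate. We keep (B), which can always be enforced by resolving the channels more finely. Condition (A) was used only to identify $X$ with $\Si-\Si^{(1)}$. At steady state we therefore still have $X\leq\Delta$, where $\Delta$ stands for $\Delta(2\eta)$, or for $\Delta(\varepsilon)$ if (C) holds.

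We apply the splitting into adiabatic and nonadiabatic entropy production \cite{Hatano01,Esposito10} to each macrostate. It reads $\Si^{(2)}=\sum_kP_kI_k+\sum_jp_jb_j$, where, for $j\in k$,
\begin{equation}
b_j=\sum_\nu\sum_{i\in k,\,i\neq j}W^{(\nu)}_{ij}\ln\frac{W^{(\nu)}_{ij}\pi_j}{W^{(\nu)}_{ji}\pi_i}.
\end{equation}
The average $\sigma_k=\langle b\rangle_k$ is the steady entropy production of the isolated macrostate. Since $\Si=\Si^{(1)}+X+\sum_jp_jb_j$ and $0\leq X\leq\Delta$, Eq.~(\ref{Pinsker}) gives
\begin{align}
-\sqrt{Y[b]\,\Delta}&\leq\Si-\Si^{(1)}-\sum_kP_k\sigma_k\nonumber\\
&\leq\Delta+\sqrt{Y[b]\,\Delta}. \label{NoneqBound}
\end{align}
This bounds the error made by evaluating the internal dissipation with the distributions of the isolated macrostates, an approximation which Ref.~\cite{Esposito12} tested numerically.

\section{Application to two coupled dots}\label{Applic}

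We consider the model used in Ref.~\cite{Esposito12}. Two single level dots, $u$ and $d$, have occupations $n_u,n_d\in\{0,1\}$ and total energy $e_un_u+e_dn_d+Un_un_d$. Dot $u$ exchanges electrons with reservoirs $1$ and $2$, and dot $d$ with reservoirs $3$ and $4$. All reservoirs have temperature $T$. Reservoir $\nu$ fills its dot at the rate $\Gamma_\nu/(1+e^{(E-\mu_\nu)/T})$, where $E$ is the energy added. It empties the dot at a rate equal to $\Gamma_\nu$ minus the filling rate. We set $\Gamma_u=\Gamma_1+\Gamma_2$ and $\Gamma_d=\Gamma_3+\Gamma_4$.

The macrostate is $n_u$. There are four channels, which fill or empty dot $u$ through reservoir $1$ or $2$. Each contains two links, one for each value of $n_d$. We have $\hat\kappa_k\leq\Gamma_u$ and, by (\ref{Reset}), $\gamma_k\geq\lambda_k=\Gamma_d$.

For $\mu_3=\mu_4$, conditions (A) and (B) hold. Let $\mu_1>\mu_2$, and let $J>0$ be the steady electron current through dot $u$, so that $\Si=J(\mu_1-\mu_2)/T$. Let $A_1$ be the apparent force for filling from reservoir $1$, and $A_2$ the one for emptying into reservoir $2$. Equation (\ref{Main2}) becomes
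\begin{equation}
A_1+A_2\leq\frac{\mu_1-\mu_2}{T}\leq\Theta_\varepsilon(A_1)+\Theta_\varepsilon(A_2), \label{Dots}
\end{equation}
with $\varepsilon=2\Gamma_u/\Gamma_d$. Counting the four types of jumps thus brackets the bias and the dissipation, without any knowledge of $U$, $e_u$ or $e_d$. For $\mu_3\neq\mu_4$, one may treat each link as a channel and use (\ref{NoneqBound}) with $\Delta=\Delta(\Gamma_u/\Gamma_d)$.

A variant with energy dependent tunneling saturates (\ref{Main}). Suppose that reservoir $1$ is coupled only when $n_d=1$ and reservoir $2$ only when $n_d=0$, with $\Gamma_1=\Gamma_2=\Gamma$. We take $\mu_1=e_u+U$, $\mu_2=e_u$ and $\mu_3=\mu_4=e_d+U/2$, with $U>0$. Every channel is now a single link of rate $\Gamma/2$, and (\ref{Main}) applies with $\varepsilon=\Gamma/(2\Gamma_d)$.

By symmetry the steady state has the form $p_{01}=p_{10}=(1+y)/4$ and $p_{00}=p_{11}=(1-y)/4$. The current through a link is $\Gamma y/4$, and the current inside a macrostate is $\Gamma_d[\tanh(U/4T)-y]/4$. Equating them gives
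\begin{equation}
y=\frac{\tanh(U/4T)}{1+2\varepsilon},\qquad A_1=A_2=2\artanh y.
\end{equation}
Hence $\Theta_\varepsilon(A_1)+\Theta_\varepsilon(A_2)=U/T$, and the upper bound is an equality for all $U$ and $\varepsilon$. When $U\to\infty$, the apparent forces approach the threshold (\ref{Threshold}) and $\Si^{(1)}$ saturates, while $\Si=JU/T$ diverges. This is the mechanism found in Ref.~\cite{Hartich23}: almost all backward jumps are returns which occur before the macrostate has relaxed.

\section{Conclusions}\label{Conc}

We have completed the lower bound of Ref.~\cite{Esposito12} with an optimal upper bound valid at any time scale separation. It is obtained by replacing each flux $F_c$ inside the logarithm by $F_c+\varepsilon_cJ_c$, and every value between the two bounds is realized by some microscopic model. This settles when the coarse-grained entropy production can be trusted on the basis of fluxes and time scales. It is accurate if $\varepsilon e^{A_*}\ll1$, and it can miss an arbitrarily large dissipation once $e^{A_*}\geq1+1/\varepsilon$. With the entropic relaxation rate, bounds of the same form hold for arbitrary channels, for driven systems and for macrostates out of equilibrium.

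These bounds require prior information, namely an estimate of the separation and the absence, or the knowledge, of concealed driven cycles. They can also be read in reverse. A dissipation measured above $\Sigma(2\eta)$ proves that a driven cycle is hidden or that the separation is weaker than assumed. Two questions remain open. We do not know whether the constant in (C) is optimal, and in section \ref{Entropic} we have located the largest entropy production only up to a factor of two in $\eta$.

\appendix

\section{Memory of a macrostate}\label{AppMemory}

We assume (A) and consider one macrostate $k$. Let $(\mathcal{L}v)_j=\sum_{i\neq j}L_{ij}(v_i-v_j)$, and let $\kappa$ act by multiplication. The element $M_{ji}$ of the matrix $M=(\kappa-\mathcal{L})^{-1}\kappa$ is the probability that a visit which starts in $j$ ends with a jump out of $i$. This matrix is self-adjoint for the scalar product $(v,v')=\langle v(\kappa-\mathcal{L})v'\rangle_k$, and
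\begin{equation}
(v,Mv)=\langle\kappa v^2\rangle_k,\quad(v,v)=\langle\kappa v^2\rangle_k+\mathcal{E}_k(v).
\end{equation}
Its eigenvalues therefore lie in $[0,1]$, and the eigenvalue $1$ belongs only to constant functions. Let $m_k$ be the next one, with $m_k=0$ for a single microstate. Since $(1,v)=\langle\kappa v\rangle_k$, the variational principle gives
\begin{equation}
\langle\kappa v^2\rangle_k\leq\frac{m_k}{1-m_k}\,\mathcal{E}_k(v)\quad\text{if }\langle\kappa v\rangle_k=0, \label{Memory}
\end{equation}
and the constant is optimal. For such $v$ one also has $\langle\kappa v^2\rangle_k\leq\langle\kappa(v-\langle v\rangle_k)^2\rangle_k$. It follows from (\ref{Gap}) that $m_k/(1-m_k)\leq\hat\kappa_k/\lambda_k$.

We now replace $P_k$ by $Z_k=\sum_{i\in k}\kappa_ip_i/\langle\kappa\rangle_k$ in (\ref{Gf}) and (\ref{ra}). This makes $\langle\kappa(r-1)\rangle_k=0$. Equations (\ref{Weak}), (\ref{Balance}) and (\ref{Quad}) did not use the normalization of $r$, and they hold with $Z_k$ in place of $P_k$. Equation (\ref{Trace}) now follows from (\ref{Memory}). Thus (\ref{Main}) holds for all positive $\varepsilon_k\geq m_k/(1-m_k)$, with (C) evaluated using the new $G_c$.

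In the ring of Ref.~\cite{Hartich23}, links with forward and backward rates $w_\pm$ alternate with internal transitions with rates $\alpha_\pm$. The optimal constant in (\ref{Memory}) is $\varepsilon=w_+w_-/(w_+\alpha_++w_-\alpha_-)$, and the fluxes are $F_\pm\propto w_\pm\alpha_\pm+w_+w_-$. With $J=F_+-F_-$ we get
\begin{equation}
\frac{F_++\varepsilon J}{F_--\varepsilon J}=\frac{w_+\alpha_+}{w_-\alpha_-}.
\end{equation}
The logarithm of the right hand side is the affinity per step. This model therefore saturates the bound for all values of its rates.

\section{Need for a condition on the forces}\label{AppLadder}

Consider a ring of three identical macrostates, each with levels $x=0,\dots,2n-1$. The internal rates are $d$ for $x\to x-1$ and $de^{-\beta}$ for $x\to x+1$, with $\beta>0$. Each level $x<n$ is linked to level $x+n$ of the next macrostate, with rate $\kappa$ in both directions. These $n$ links form one channel. Conditions (A) and (B) hold because $\pi_x\propto e^{-\beta x}$, and the true force on a forward channel is $n\beta$.

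When $\beta\to\infty$, the internal rate matrix tends to a triangular matrix with a simple eigenvalue $0$ and all other eigenvalues equal to $-d$. The choice $\varepsilon=2\kappa/d$, which can be as small as we wish, therefore satisfies (\ref{Sep}) for large $\beta$.

Let $\rho_x$ be the steady probability of level $x$, let $F_\pm$ be the forward and backward fluxes, all summed over the ring, and let $J=F_+-F_-$. Every microstate has exactly one outgoing link, so $F_++F_-=\kappa$. The stationarity of the mean level gives
\begin{equation}
nJ=d(1-\rho_0)-de^{-\beta}(1-\rho_{2n-1}). \label{Mean}
\end{equation}
Hence $|J|\leq d/n$ and $\tanh(A_*/2)=|J|/\kappa\leq2/(n\varepsilon)$. For a fixed $n\geq4(1+2\varepsilon)/\varepsilon$, Eq.~(\ref{Theta}) shows that $\Sigma(\varepsilon)\leq(d/n)\ln3$ for all $\beta$.

The stationarity of level $0$ implies $\kappa\rho_0\leq(d+\kappa)(1-\rho_0)$, that is, $1-\rho_0\geq\kappa/(d+2\kappa)$. Using (\ref{EPG}) and (\ref{Mean}), we obtain
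\begin{equation}
\Si=n\beta J\geq\beta d\Big(\frac{\kappa}{d+2\kappa}-e^{-\beta}\Big),
\end{equation}
which diverges with $\beta$. For channels that are not simple, the fluxes and the spectral gap alone thus give no upper bound in general. A further input is needed, such as (C) or the entropic rate of section \ref{Entropic}.

\end{document}
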